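# Size Dependence of Valley Residence Times in Aging Spin Glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by Dall and Sibani indicate that the time an Edwards–Anderson spin glass spends in a valley entered at age $t_w$ has distribution $1-(1+t/t_w^\mu)^{-\alpha}$, with $\alpha\simeq2$ and with $\mu>1$ decreasing slowly as the number $N$ of spins grows. We determine this distribution rigorously for large $N$ at fixed age, for the same models and valleys, in terms of the statistics of single spin flips. The residence time is asymptotically exponential and shrinks as $1/\ln N$, so no finite $\alpha$ describes the thermodynamic limit. We obtain the leading size corrections to the distribution and to $\mu$, and show that super-aging cannot persist in the limit. If the energy relaxes as a regular power law $t^{-\lambda}$, then $\mu\simeq1+(1+2\lambda)/\ln N$. Finally, for ages growing with $N$, a model of Gaussian fluctuations around such a power law gives full aging with $\alpha=2+\lambda$.

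## I. Introduction

A spin glass cooled abruptly to low temperature relaxes more and more slowly as its age $t_w$ increases. Data taken a time $t$ later are usually plotted against $t/t_w^\mu$. The case $\mu=1$ is called full aging, while $\mu<1$ and $\mu>1$ are called sub- and super-aging. Experiments approach full aging when the quench is fast [1], yet simulations with an instantaneous quench can show super-aging [2].

Dall and Sibani approached this problem by cutting a trajectory into valleys. The cuts, called quakes, are located by records in the energy signal [3,4]. For the residence time in a valley entered at age $t_w$, their simulations [5] gave

$$R(t\mid t_w)\simeq1-(1+t/t_w^{\mu})^{-\alpha},\tag{1}$$

with $\alpha\simeq2$, and $\mu=1.077(6)$ for $16^3$ spins at temperature $0.5$. For $\mu=1$, this is the law obtained when quakes form a Poisson process of rate $\alpha$ in $\ln t$.

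Two questions were left open. The measured $\mu$ fell with $N$, but too slowly to establish a limit [5]. The logarithmic quake rate grew with $N$, perhaps like $\ln N$ [3], but the data could not decide whether it stays bounded [4]. Later work refined the detection of quakes and extended the numerical evidence for log-Poisson statistics [6]. Rigorous aging theorems concern mainly correlation functions of mean-field and trap dynamics [7]. To our knowledge, $R$ has not been derived from the spin dynamics.

We give such a derivation. Over short times the energy of a large sample moves like a random walk with downward drift. The largest rise of a homogeneous walk of this kind was found by Iglehart [8] and by Karlin and Dembo [9]. In an aging sample the drift weakens, so the distribution of rises broadens. Krug [10] showed that broadening enhances the record rate of independent exponential variables by a logarithm. Our main task is to reduce the interacting spin system to this setting, with errors small enough to resolve $\mu-1$.

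Section II defines the models and the quantities needed. Section III states and proves the results, and ends with a solvable model for ages growing with $N$. Section IV compares the results with the simulations.

## II. Method and Models

We place $N$ Ising spins on a periodic $d$-dimensional cubic lattice, of degree $D=2d$, or on a uniformly random regular graph of degree $D\ge3$. The energy is

$$E=-\sum_{\langle ij\rangle}J_{ij}s_is_j,$$

with independent standard Gaussian couplings. The initial spins are independent and unbiased. The dynamics is the continuous-time Metropolis process at any temperature $T=1/\beta\in(0,\infty)$. Spin $i$ attempts to flip at rate one and succeeds with probability $a(\Delta_i)$, where

$$\Delta_i=2s_i\sum_jJ_{ij}s_j,\qquad a(x)=\min(1,e^{-\beta x}).$$

We call each attempt a *step*. Probabilities include the average over disorder.

Valleys are defined as in Refs. [3,5]. The barrier is $B(t)=E(t)-\min_{u\le t}E(u)$. An energy record occurs when $E$ falls below all its earlier values, and a barrier record when $B$ exceeds all its earlier values. A *quake* is a barrier record that is followed by an energy record before any further barrier record. Valleys are the intervals between quakes.

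Let $Q_N(t,t')$ be the probability of no quake in $(t,t']$. Put $L=\ln N$ and collect entry times in a bin of width $h=L^{-3}$. The quake rate and the residence time distribution are

$$r_N(t_w)=\frac{1-Q_N(t_w-h,t_w)}{h},\qquad 1-R_N(t\mid t_w)=\frac{Q_N(t_w,t_w+t)-Q_N(t_w-h,t_w+t)}{1-Q_N(t_w-h,t_w)}.\tag{2}$$

The second ratio is the probability of no quake in $(t_w,t_w+t]$, given a quake in the bin. If $\tau_N(t_w)$ is the median of $R_N$, the exponent that superposes the medians at two ages is

$$\mu_N(t_1,t_2)=\frac{\ln[\tau_N(t_2)/\tau_N(t_1)]}{\ln(t_2/t_1)}.$$

All results are expressed through the law $\rho_t$ of $\Delta_0$ at age $t$ in the infinite system, on $\mathbb Z^d$ or on the $D$-regular tree. Define

$$\psi_t(z)=\int(e^{zx}-1)\,a(x)\,\rho_t(dx).$$

Primes denote derivatives in $z$, and dots derivatives in time. The mean energy per spin obeys $\dot e(t)=\psi_t'(0)$. Since $\rho_0$ is symmetric, $\dot e(0)<0$. Let $t_*$ be the first zero of $\dot e$, with $t_*=\infty$ if the energy keeps decreasing, as it does in simulations.

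For $t<t_*$ the convex function $\psi_t$ has a unique positive zero $\theta(t)$. Set

$$\kappa=-\frac{\dot\theta}{\theta},\qquad K=\frac{A^2}{\theta\,\psi_t'(\theta)},\qquad \ln A=\frac{2\theta}{\pi}\int_{-\infty}^{\infty}\frac{\ln|\psi_t(\theta/2+iy)|}{\theta^2+4y^2}\,dy.\tag{3}$$

An age $0<t<t_*$ is *active* if $\kappa(t)>0$ and $\theta(u)>\theta(t)$ for all $u<t$. We show below that $\theta$ is comparable to $|\dot e|$. One therefore expects every age to be active, but we do not assume this.

Finally, for a time interval $I$ put

$$f_u(b)=NK(u)e^{-\theta(u)b},\qquad \Lambda_I(b)=\int_If_u(b)\,du,\qquad \Lambda_t=\Lambda_{[0,t]}.$$

The positive constants $c,C,\delta$ are independent of $N$ and may change from line to line. *Negligible* means smaller than every power of $1/N$.

## III. Analytical Results

### A. The residence time distribution

The basic result gives the quake statistics up to errors that are a power of $1/N$.

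**Theorem 1.** *Fix $0<t_{\min}<t_{\max}<t_*$. Uniformly for $t\ge t_{\min}$ and $t+h\le t'\le t_{\max}$,*

$$Q_N(t,t')=\int_{-\infty}^{\infty}e^{-\Lambda_{t'}(b)}\,[-\partial_b\Lambda_t(b)]\,db+O(N^{-\delta}).\tag{4}$$

Expanding in $1/L$ gives the quantities measured in Ref. [5].

**Theorem 2.** *At an active age $t_w$, let $\nu=\dot\kappa/\kappa^2$ and*

$$r=\kappa\Big[L-\ln L+\ln\frac K\kappa+\gamma\Big]+\frac{d}{dt}\ln\frac K\kappa,\tag{5}$$

*where $\gamma$ is Euler's constant. Then $r_N(t_w)=r+O(L^{-1/2})$. Uniformly for $w$ in compact subsets of $(0,\infty)$,*

$$1-R_N(w/r\mid t_w)=e^{-w}\Big[1+\frac{w-(1+\nu)w^2/2}{L}+O(L^{-3/2})\Big].\tag{6}$$

*For two active ages $t_1<t_2$,*

$$\mu_N=\mu_\infty+\frac{\mu_1}{L}+O(L^{-3/2}),\qquad \mu_\infty=\frac{\ln[\kappa(t_1)/\kappa(t_2)]}{\ln(t_2/t_1)},\qquad \mu_1=\frac{\Phi(t_1)-\Phi(t_2)}{\ln(t_2/t_1)},\tag{7}$$

*where*

$$\Phi=\ln\frac K\kappa+\frac1\kappa\frac{d}{dt}\ln\frac K\kappa+\frac{\ln2}{2}\,\nu.$$

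The residence time is thus asymptotically exponential, with scale $1/(\kappa\ln N)$. The next theorem describes how this scale depends on age, and covers the inactive ages.

**Theorem 3.**

*(a) The active ages form an open set $\mathcal A$ that contains all sufficiently small ages, and $\int_{\mathcal A}\kappa\,dt=\infty$. Hence persistent super-aging, $\kappa(t)\le C(1+t)^{-\mu}$ on $\mathcal A$ with $\mu>1$, is impossible.*

*(b) With probability tending to one, any given neighborhood of an active age contains a quake. With countably many exceptions, every other age has a neighborhood that contains none, again with probability tending to one. Hence quakes do not converge to a log-Poisson process of finite positive rate.*

*(c) Suppose that all large ages are active, that $t\kappa(t)\to1+\lambda$, and that $t\dot\kappa/\kappa$ and $t\dot K/K$ stay bounded. Then, as $t_2\to\infty$ at fixed $t_1$,*

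$$\mu_\infty\to1,\qquad\mu_1\to1+2\lambda.\tag{8}$$

The hypothesis of (c) implies $-\dot e=t^{-1-\lambda+o(1)}$. It is a differentiable form of the power law $e(t)-e(\infty)\propto t^{-\lambda}$ seen in simulations [11]. No such hypothesis enters Theorems 1, 2, 3(a) or 3(b).

### B. Statistics of single flips

**Lemma 1.** *The function $\psi_t(z)$ is analytic in $t$. Uniformly in $t\ge0$, for $x\ge0$ and real $y$,*

$$\psi_t''(x)\ge c,\qquad \operatorname{Re}\psi_t(x+iy)\le\psi_t(x)-c\min(1,y^2).\tag{9}$$

*On $[0,t_*)$ the function $\theta$ is analytic and $K$ is smooth. Uniformly on that interval,*

$$c|\dot e|\le\theta\le C|\dot e|,\qquad c\theta^2\le K\le C\theta^2.\tag{10}$$

*Proof.* The variable $\Delta_0$ equals one of the $2^D$ sums $2\sum_j\pm J_{0j}$. Hence $\rho_t$ is at most $2^D$ times a Gaussian law of variance $4D$. In particular, $\psi_t$ and each of its $z$-derivatives are bounded on vertical strips, uniformly in $t$.

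Next, restrict to the event that $|J|\le1$ on all bonds touching site $0$ or a neighbor. These $D+1$ spins then flip at rates between $e^{-2\beta D}$ and $1$. Whatever the state at time $t-1$, they are all $+1$ at time $t$ with probability at least $c$. For $t<1$ the same follows from the initial condition. In that state $\Delta_0=2\sum_jJ_{0j}$, so $\rho_t$ has density at least $c$ on $[0,1]$. This gives (9), because $\int_0^1(1-\cos yu)\,du\ge c\min(1,y^2)$.

Fix the couplings, and let $\phi$ be a function of these $D+1$ spins. Each single-site term of the generator $\mathcal L$ at most doubles the supremum norm and adds at most $D$ sites to the support. Thus $\|\mathcal L^n\phi\|\le(2D+2)^nn!\,\|\phi\|$. Take $\phi=(e^{z\Delta_0}-1)a(\Delta_0)$ and average over the couplings. This proves analyticity in $t$, with derivatives bounded on vertical strips. The implicit function theorem then applies to $\theta$.

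From $\psi_t''\ge c$ we get $\theta\le C|\dot e|\le C$. Hence $c\le\psi_t''\le C$ on $[0,\theta]$, so $\theta$, $|\dot e|$ and $\psi_t'(\theta)$ are comparable. By (9) and Taylor's formula,

$$c\theta^2\le|\psi_t(\theta/2+iy)|\le C(\theta^2+y^2).$$

Inserting this in (3) shows that $A$ and $K$ are comparable to $\theta^2$. It also justifies differentiation under the integral. ∎

Let $F_t$ be the distribution function of the measure $a(x)\rho_t(dx)$, completed to a probability by an atom at zero. Its moment generating function is $1+\psi_t$. Define $F_t^N$ in the same way from the empirical distribution of the $N$ values $\Delta_i(t)$. Given the past, $F_t^N$ is exactly the law of the energy change at the next step.

**Lemma 2.** *Fix any finite $t_{\max}$, and put $\ell=L^{3/4}$ and $\eta=CN^{-1/5}$. With probability $1-O(N^{-1/6})$, for all $t\le t_{\max}$,*

$$\max_i|\Delta_i(t)|\le\ell,\qquad\sup_x|F^N_t(x)-F_t(x)|\le\eta.\tag{11}$$

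*Proof.* The first bound fails with negligible probability, since $|\Delta_i|\le2D\max|J|$.

For the second we use the usual graphical construction [12]. The value $\Delta_i(t)$ is determined inside the ball of radius $n+1$ around $i$, unless some path of $n$ sites, starting at $i$ or a neighbor, carries attempts at decreasing times. This exception has probability at most $(D+1)(Dt_{\max})^n/n!$. It is negligible for $n=\lfloor L/(100\ln D)\rfloor$.

Up to this error, each $\Delta_i(t)$ is independent of all but $CN^{1/50}$ others, conditionally on the graph. The fraction of sites with $\Delta_i(t)\le x$ therefore has variance at most $CN^{-49/50}$.

Its mean is $\rho_t((-\infty,x])$, up to a negligible error and the fraction of balls that differ from the ball in the infinite graph. A large lattice has no such balls. In a random regular graph a given ball contains a cycle with probability $O(D^{2n}/N)$, as one sees by pairing half-edges one at a time. Conditioning the pairing to be simple costs a bounded factor. The fraction is thus below $N^{-1/2}$, except with probability $O(N^{-12/25})$.

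Apply Chebyshev's inequality, with tolerance $N^{-1/5}$, on a grid of spacing $N^{-1/5}$ in $[0,t_{\max}]\times[-\ell,\ell]$. The total failure probability is $O(\ell N^{4/5-49/50})=O(N^{-1/6})$.

Monotonicity and the bounded density of $\rho_t$ extend the estimate to all $x$. Between grid times there are at most $2N^{4/5}$ steps, except with negligible probability, and each changes at most $D+1$ values $\Delta_i$. Since $\rho_t$ is Lipschitz in total variation, the estimate extends to all $t$. Finally, $a$ is bounded and monotone, so integration by parts gives (11). ∎

### C. The largest rise of a random walk

The leading term of the next lemma, including the constant $K$, is due to Refs. [8,9]. We give a proof because we need a uniform power-law error.

**Lemma 3.** *Let $S_n$ be a random walk with step law $F_t$, where $t\le t_{\max}<t_*$, and let $W=\max_{0\le i\le j\le m}(S_j-S_i)$. Uniformly for $cN^{1/20}\le m\le CN^{1/20}$ and $L/2\le\theta b\le CL$,*

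$$P(W>b)=mKe^{-\theta b}\,[1+O(N^{-\delta})].\tag{12}$$

*Proof.* Let $S^*=\sup_{n\ge0}S_n$, $p=P(S^*=0)$ and $G(b)=P(S^*>b)$. Since $e^{\theta S_n}$ is a martingale, $G(b)\le e^{-\theta b}$. Let $\sigma$ be the first $n\ge1$ with $S_n\le0$. The function $g(z)=\langle e^{zS_\sigma}\rangle$ is analytic and bounded by one for $\operatorname{Re}z>0$.

The Wiener–Hopf factorization and the Spitzer–Baxter identities [13] state that

$$\langle e^{zS^*}\rangle=\frac{p\,[1-g(z)]}{-\psi_t(z)}\quad(0<\operatorname{Re}z<\theta),\qquad p\,[1-g(\theta)]=\exp\Big[-\sum_{n\ge1}\frac{\langle\min(1,e^{\theta S_n})\rangle}{n}\Big].$$

Insert

$$\min(1,e^{\theta x})=\frac{2\theta}\pi\int\frac{e^{(\theta/2+iy)x}}{\theta^2+4y^2}\,dy$$

and sum the series. It converges geometrically, with ratio $q=1+\psi_t(\theta/2)<1$. The result is $p[1-g(\theta)]=A$.

For small $\delta$ we have $|\psi_t(z)|\ge c\min(1,|z-\theta|)$ in the strip $\theta/2\le\operatorname{Re}z\le\theta+\delta$. Near $\theta$ this follows from $\psi_t'(\theta)\ge c$, and elsewhere from (9).

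The transform $\int_0^\infty e^{zb}G(b)\,db=(\langle e^{zS^*}\rangle-1)/z$ therefore continues to the strip with a single pole. The polar part is $C_0/(\theta-z)$, where $C_0=A/[\theta\psi_t'(\theta)]$. After it is subtracted, the remainder is analytic and bounded by $C/(1+|\operatorname{Im}z|)$. Shifting the line of integration and using Plancherel's theorem gives

$$\int_0^\infty\big|e^{\theta b}G(b)-C_0\big|^2e^{2\delta b}\,db\le C.$$

Suppose $|e^{\theta b}G(b)-C_0|=\epsilon$ at some $b\ge1$. As $G$ is monotone, the deviation is at least $\epsilon/2$ on an adjacent interval of length $c\epsilon$. Thus $\epsilon^3e^{2\delta b}\le C$. After reducing $\delta$,

$$G(b)=C_0e^{-\theta b}[1+O(e^{-\delta b})].$$

The height $H=\max_{n<\sigma}S_n$ of the first excursion satisfies

$$G(b)=P(H>b)+\langle G(b-S_\sigma);\,H\le b\rangle.$$

Dropping the restriction $H\le b$ costs at most $e^{-2\theta b}$. Hence

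$$p\,P(H>b)=Ke^{-\theta b}[1+O(e^{-\delta b})].$$

An excursion starts at step $i$ when $S_i\le S_j$ for all $j\le i$. By time reversal this has probability $p+O(q^i)$. The mean number of excursions higher than $b$ that start before step $m$ is therefore the right side of (12). The mean number of pairs of them is at most $(me^{-\theta b})^2$, by the Markov property. An excursion longer than $L^2$ steps has negligible probability, and those starting in the last $L^2$ steps contribute a fraction $O(L^2/m)$. The first two Bonferroni inequalities now give (12). ∎

### D. From spins to quakes

*Proof of Theorem 1.* Let $I$ be either $[0,t]$ or $(t,t']$. Cut it into equal blocks of duration between $N^{-19/20}$ and $2N^{-19/20}$. Block $k$ starts at time $u_k$ and contains a Poisson number of steps, with mean $m_k$. Except with negligible probability, all these numbers lie between $m_k/2$ and $2m_k$. Write $\theta_k=\theta(u_k)$ and $K_k=K(u_k)$. A *stretch* is a set of consecutive steps.

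*Comparison walks.* Generate the energy change $X_n$ at step $n$ as the $U_n$-quantile of the current $F^N$, with independent uniform variables $U_n$. In block $k$, define

$$X_n^0=F_{u_k}^{-1}(U_n),\qquad X_n^\pm=F_{u_k}^{-1}(U_n\pm2\eta)\ \text{ truncated to }[-\ell,\ell].$$

Quantiles below $0$ and above $1$ are read as $-\infty$ and $+\infty$. On the event (11),

$$X_n^-\le X_n\le X_n^+\quad\text{for all }n.$$

Given the step times, the comparison variables are independent for different $n$. Let $W_k$, $W_k^0$ and $W_k^\pm$ be the largest rises of the corresponding sums inside block $k$. On the event (11), $W_k^-\le W_k\le W_k^+$.

The law of $X_n^\pm$ is within total variation distance $3\eta$ of the law of $X_n^0$. To compare the laws of $W_k^\pm$ and $W_k^0$, couple the steps so that they disagree with at most this probability. Since $e^{\theta_k\ell}=N^{o(1)}$, a disagreement contributes at most $\xi=N^{-1/6}$ to the mean of $e^{\theta_kX}$, for either variable.

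If only one of $W_k^\pm$ and $W_k^0$ exceeds $b$, then one walk rises by more than $b$ on a stretch containing a disagreement. Sum the exponential Markov inequality over the two ends of the stretch and the position of the disagreement. The probability is at most

$$Cm_k^3\,\xi\,(1+\xi)^{2m_k}e^{-\theta_kb}.$$

As $m_k^2\xi=O(N^{-1/15})$, Lemma 3 yields

$$P(W_k^\pm>b)=m_kK_ke^{-\theta_kb}[1+O(N^{-\delta})].\tag{13}$$

*Maxima over an interval.* Put $M_I^\pm=\max_kW_k^\pm$ and $\theta_I=\inf_I\theta$. For $L/2\le\theta_Ib\le2L$, Eq. (13) applies to every block. The probabilities are each $O(N^{-9/20})$, and they sum to $\Lambda_I(b)[1+O(N^{-\delta})]$. The blocks are independent, so

$$P(M_I^\pm\le b)=e^{-\Lambda_I(b)}+O(N^{-\delta}).\tag{14}$$

At the lower end of this range of $b$ we have $\Lambda_I\ge ch\sqrt N$, and at the upper end $\Lambda_I\le C/N$. By monotonicity, (14) holds uniformly for all real $b$.

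*Long stretches.* For $z_0=\frac12\min_{[0,t_{\max}]}\theta$, every step has $\langle e^{z_0X_n^+}\rangle\le1-c$. Apart from a negligible event, the sum of $X_n^+$ is therefore negative on every stretch of at least $L^2$ steps. On the event (11) this has two consequences. The barrier is always a rise over fewer than $L^2$ steps, and any $L^2$ consecutive steps contain an energy record.

*Block boundaries.* Let $V_I$ be the largest sum of $X_n^+$ over a stretch that has at most $L^2$ steps and ends within $L^2$ steps of a block boundary of $I$. There are $O(L^4)$ such stretches per boundary. Each sum exceeds a level $b\le CL$ with probability at most $Ce^{-\theta_kb}$. To see this, use the exponential Markov inequality with the smaller of the two adjacent values of $\theta$. Hence

$$P(V_I>b)\le CL^4N^{-1/20}\Lambda_I(b).$$

Choose $b$ so that $\Lambda_I(b)=L$. Together with (14), this gives $V_I<M_I^-$ with probability $1-O(N^{-\delta})$.

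*Identification of quakes.* On the intersection of these events, $M_I=\sup_{u\in I}B(u)$ equals $\max_kW_k$. It lies between $M_I^-$ and $M_I^+$, and it is first attained more than $L^2$ steps before the end of $I$.

If $M_{(t,t']}\le M_{[0,t]}$, then $(t,t']$ contains no barrier record and so no quake. Otherwise its last barrier record is followed by an energy record before $t'$, and is a quake. Up to $O(N^{-\delta})$, therefore,

$$P\big(M^+_{(t,t']}\le M^-_{[0,t]}\big)\le Q_N(t,t')\le P\big(M^-_{(t,t']}\le M^+_{[0,t]}\big).$$

Each bound involves two independent variables obeying (14). Both thus equal $\int e^{-\Lambda_{(t,t']}}\,d(e^{-\Lambda_t})+O(N^{-\delta})$, which is (4). ∎

### E. Size corrections

*Proof of Theorem 2.* Write $t=t_w$. The derivative of the integral in (4) with respect to its first time argument, at time $u$, is $\int\theta(u)f_u(b)e^{-\Lambda_{t'}(b)}db$. For large $C$, the ranges $b<0$ and $b>CL$ contribute $O(1/N)$. In the remaining range, $\theta(u)f_u(b)$ changes across the bin by a factor $1+O(hL)$. With

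$$Y(s)=\int\theta(t)f_t(b)\,e^{-\Lambda_{t+s}(b)}\,db,$$

Eq. (2) becomes

$$r_N=Y(0)[1+O(L^{-2})],\qquad1-R_N(s\mid t)=\frac{Y(s)}{Y(0)}[1+O(L^{-2})].$$

Here we have used that $Y$ is of order $L$ for $s=O(1/L)$, as the following calculation shows.

Set $s=w/r$, with $w\ge0$ bounded, and substitute $f_t(b)=ry$. Then

$$Y=r\int_0^\infty e^{-\Lambda}\,dy,\qquad\Lambda=y\int_{-rt}^we^{\chi(v)}\,dv,$$

where

$$\chi(v)=\ln\frac{K(t+v/r)}{K(t)}-b\,[\theta(t+v/r)-\theta(t)].$$

For $y\ge1$ we have $\chi\ge-C$ on $[-1,0]$, and hence $\Lambda\ge cy$. Restricting to $L^{-2}\le y\le L$ therefore changes $Y/r$ by $O(L^{-2})$. In that range,

$$\theta b=L-\ln L+\ln(K/\kappa)-\ln y+O(L^{-1}\ln L).$$

Because $t$ is active, $\theta(u)-\theta(t)\ge c(t-u)$ on $[0,t]$. Thus $\chi(v)\le C-c|v|$ for $v<0$, and the region $v<-\ln^2L$ contributes less than any power of $1/L$. In the remaining region, Taylor's formula, Eq. (5) and the identity $\ddot\theta/\theta=\kappa^2(1-\nu)$ give

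$$\chi(v)=v+\frac{(\nu-\gamma-\ln y)v+(\nu-1)v^2/2}{L}+O(L^{-3/2}).$$

Integrating over $v$,

$$\Lambda=ye^w\Big[1+\frac{(\nu-\gamma-\ln y)(w-1)+(\nu-1)(w^2/2-w+1)}{L}+O(L^{-3/2})\Big].$$

Now expand $e^{-\Lambda}$ and use $\int_0^\infty xe^{-x}\ln x\,dx=1-\gamma$ with $x=ye^w$. This yields

$$\frac Yr=e^{-w}\Big[1-\frac{(\nu-1+w)(w-1)+(\nu-1)(w^2/2-w+1)}{L}+O(L^{-3/2})\Big].$$

The numerator simplifies to $(1+\nu)w^2/2-w$, which vanishes at $w=0$. This proves the formula for $r_N$ and Eq. (6).

Since $R_N$ is monotone, solving (6) near $w=\ln2$ gives

$$\ln\tau_N=\ln\ln2-\ln r+\frac{1-(1+\nu)(\ln2)/2}{L}+O(L^{-3/2}).$$

By (5), this equals $-\ln\kappa-\Phi/L+O(L^{-3/2})$ plus a term independent of the age. Subtracting the values at $t_1$ and $t_2$ proves (7). ∎

### F. Dependence on age

*Proof of Theorem 3.* (a) The function $\phi(x)=a(-x)-a(x)$ is odd, and $\psi_t(\beta)=\langle\phi(\Delta_0)\rangle$. Hence $\theta(0)=\beta$.

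At $t=0$ the bond variables $J_{ij}s_is_j$ are independent and symmetric. Flips of spin $0$ then contribute $\langle\phi^2\rangle>0$ to $\partial_t\psi_t(\beta)$. Flips of a neighbor $j$ contribute $\langle\bar\phi^2\rangle\ge0$, where $\bar\phi$ is the mean of $\phi(\Delta_0)$ given $J_{0j}s_0s_j$. Thus $\dot\theta(0)<0$, and all small ages are active. The set $\mathcal A$ is open by continuity.

Being analytic and nonconstant, $\theta$ is piecewise strictly monotone on compact intervals. Therefore

$$\int_{\mathcal A\cap[0,t]}\kappa\,du=\ln\frac{\beta}{\min_{u\le t}\theta(u)}.$$

Moreover, $\inf_{t<t_*}|\dot e|=0$. This holds by definition if $t_*<\infty$, and because $e$ is bounded if $t_*=\infty$. By (10), $\inf\theta=0$, so the integral diverges.

(b) First take $u<u'<t_*$, and suppose that $\theta$ has different minima on $[0,u]$ and $[u,u']$. Evaluate (14) at $b=L/\theta_0$, with $\theta_0$ between the two minima. With probability tending to one, the interval with the smaller minimum contains the larger barrier.

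This proves the claim at active ages and at ages where $\theta(t)>\min_{u\le t}\theta(u)$. At any other age below $t_*$, the value $\theta(t)$ is either $\beta$ or a critical value of $\theta$. Such ages form a countable set.

If $t_*<\infty$, discard the zeros of the analytic function $\dot e$, which are countable. Take a small window after $t_*$ on which $\dot e$ does not vanish. Apply the exponential Markov inequality to $X^+$ if $\dot e<0$, and to $-X^-$ if $\dot e>0$. With probability tending to one, every stretch of at least $L^2$ steps in the window follows the drift, and no stretch moves against it by more than $CL$. On the other hand, the barrier record set before $t_*$ exceeds any fixed multiple of $L$, by (14) and $\inf\theta=0$.

If $\dot e<0$, a new barrier record must thus be measured from a minimum attained before the window. This is impossible after the first $L^2$ steps, when the energy lies below its value at the start of the window. If $\dot e>0$, each barrier record is followed by another within $L^2$ steps. An energy record between them would need a fall larger than $CL$. In both cases the middle of the window contains no quake.

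(c) The hypothesis gives $\ln\kappa=-\ln t+O(1)$ and $\ln\theta=-[1+\lambda+o(1)]\ln t$. By (10),

$$\ln(K/\kappa)=-[1+2\lambda+o(1)]\ln t.$$

The other two terms of $\Phi$ are bounded. Inserting these estimates in (7) gives (8). ∎

### G. Ages growing with the size

The preceding results take $N\to\infty$ first. At much later ages, the energy lost per sweep falls below the size of the thermal fluctuations. We treat that regime in a simplified model, which is not derived from the spin dynamics. The energy after $n$ sweeps, in units of its fluctuations, is

$$E_n=\frac{\Gamma}{\lambda}\,n^{-\lambda}+Z_n,\tag{15}$$

where $\lambda>0$ and the $Z_n$ are independent standard Gaussians. Quakes are defined as before.

**Theorem 4.** *Let $\Gamma=t_w^{1+\lambda-\zeta}$ with $0<\zeta<1$, and fix $0<x_0<x_1$. As $t_w\to\infty$, the probability of no quake in $(x_0t_w,x_1t_w]$ tends to $(x_0/x_1)^{2+\lambda}$. With bins of fixed relative width in (2), and at fixed $t/t_w$,*

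$$R(t\mid t_w)\to1-(1+t/t_w)^{-(2+\lambda)}.\tag{16}$$

*Proof.* Put $v=t_w^{-\zeta}$. The trend at time $j$ has slope of magnitude $v_j=v(j/t_w)^{-1-\lambda}$. Let $\Pi$ be the standard Gaussian tail, and define $b_0$ by

$$\frac{2t_w}{b_0v}\,\Pi(b_0/\sqrt2)=1.$$

Then $b_0^2\sim4(1+\zeta)\ln t_w$. Call a pair $i<j$ *high* if $E_j-E_i>b=b_0+2y/b_0$. The fixed number $y$ may take different values for $j\le x_0t_w$ and for $x_0t_w<j\le x_1t_w$.

The trend drops by $d_{ij}\ge(j-i)v_j$ between $i$ and $j$, with asymptotic equality when $j-i\ll j$. The pair is high with probability

$$\Pi\big((b+d_{ij})/\sqrt2\big)\le\Pi(b/\sqrt2)\,e^{-bd_{ij}/2},$$

with asymptotic equality when $bd_{ij}$ is bounded. Summing over $i$ produces a factor $2/(bv_j)$. By dominated convergence, the mean number of high pairs with $j/t_w$ in an interval tends to $e^{-y}\int x^{1+\lambda}dx$ over that interval.

Retain only pairs with $j-i\le1/v$ for which both $Z_j$ and $-Z_i$ exceed $(1-\epsilon)b_0/2$. The first restriction removes a mean number $O(e^{-cb_0})$ of high pairs. A high pair that violates the second has $|Z_i+Z_j|>\epsilon b_0-o(1)$. As $Z_i+Z_j$ is independent of $Z_j-Z_i$, the mean number of these also tends to zero.

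Each retained pair shares an index with at most $4/v$ others, and is independent of the rest. The Chen–Stein bound [14] says that the probability of no event differs from $e^{-\text{mean}}$ by at most the sum, over overlapping events, of their joint probabilities and the products of their probabilities. Each overlapping pair needs one further large Gaussian variable, so this sum is at most

$$Cv^{-1}\,\Pi\big((1-\epsilon)b_0/2\big)=t_w^{\,\zeta-(1-\epsilon)^2(1+\zeta)/2+o(1)}.$$

Since $\zeta<1$, it tends to zero for small $\epsilon$.

The rescaled barrier maxima on the two intervals therefore converge to independent Gumbel variables, with weights proportional to $x_0^{2+\lambda}$ and $x_1^{2+\lambda}-x_0^{2+\lambda}$. The first is the larger with probability $(x_0/x_1)^{2+\lambda}$.

It remains to show that a new maximum gives a quake. With probability tending to one, $|Z_n|\le2\sqrt{\ln t_w}$ for all $n\le x_1t_w$. Over the last $\epsilon't_w$ sweeps the trend drops by at least $c\epsilon't_w^{1-\zeta}$, which forces an energy record there. The maximum itself falls in those sweeps with limiting probability $O(\epsilon')$. Letting $\epsilon'\to0$ proves the first claim, and substitution in (2) gives (16). ∎

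The number of competing pairs grows as $t^{2+\lambda}$. They play the part of the growing population in the record model of Yang [15].

## IV. Discussion

The results address both questions left open by the simulations. The quake rate is unbounded in $N$: at a fixed active age it grows as $\kappa\ln N$, which confirms the logarithm suspected in Ref. [3]. Persistent super-aging is excluded in the thermodynamic limit, as Ref. [5] proposed. Persistent sub-aging would require a very fast decay of the energy. Indeed, if $\kappa\ge ct^{-\mu}$ at all large ages with $\mu<1$, then (10) gives $|\dot e|\le C\exp(-ct^{1-\mu})$.

The limit nevertheless differs from Eq. (1) with $\alpha\simeq2$, for which residence times are comparable to the age. Under the power-law hypothesis, and taking $N$ large before the age,

$$R_N(t\mid t_w)\simeq1-\exp\Big[-(1+\lambda)\frac{t}{t_w}\ln N\Big],\qquad\mu\simeq1+\frac{1+2\lambda}{\ln N}.$$

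The correction to $\mu$ has the observed sign and decays very slowly with size. It depends on temperature and topology only through $\lambda$. It also does not involve the approach to the ground state, which was the explanation offered in Ref. [5]. By (5), the quake rate contains the logarithm of $NK/\kappa$, the effective number of competing excursions. This number falls as $Nt_w^{-1-2\lambda}$, so residence times grow slightly faster than the age.

We do not claim a numerical fit. Equation (5) requires $\ln(NK/\kappa)$ to be large, which is not to be expected for $16^3$ spins at ages up to $10^5$. The model (15) may be closer to those conditions. There $\Gamma\propto\sqrt N$, so Theorem 4 covers ages growing as powers of $N$ between $N^{1/(2+2\lambda)}$ and $N^{1/(2\lambda)}$. For $N=16^3$ and the illustrative value $\lambda=0.2$, this range runs from about $30$ to $10^9$, ignoring prefactors. Its exponent $2+\lambda$ is close to the fitted values $2$ to $2.3$ [4,5], although directly counted logarithmic quake rates are lower, between $1.2$ and $1.6$ [4]. Since (15) has no metastable states, Eq. (1) is not by itself evidence for a hierarchy of valleys.

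The proof of Theorem 1 also shows what a quake is at fixed age in a large sample. It is an energy excursion of height of order $\ln N$, completed within $(\ln N)^2$ attempted flips. A single such event changes a vanishing fraction of the spins, so our results do not determine the scaling of the spin correlation function.

Two problems remain open for the Edwards–Anderson model itself. One is to prove the power-law relaxation assumed in Theorem 3(c). The other is to decide whether Eq. (16) holds at ages growing with $N$.
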